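\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,longtable,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wild}{\mathrm{wild}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
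\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\title{Wild conductor exponents of curves at small primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, at every prime $p$, the wild conductor exponent of a degree $n$ cover of the projective line over a $p$-adic field $K$ is given by its branch divisor, up to an error of at most $4v_K(p)\lfloor\log_p n\rfloor$ times the degree of that divisor. For $p>n$ this is a formula of Spencer. For $p\le n$ errors of both signs occur, and the bound is optimal up to the factor $4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conductor exponent of a curve $C$ of genus $g$ over a finite extension $K$ of $\QQ_p$ has a tame part and a wild part. The wild part $n_{C,\wild}$ is the Swan conductor of $H^1(C_{\bar K},\QQ_\ell)$, for $\ell\ne p$, and it is the harder of the two to control. When $C$ is presented as a cover $\pi:C\to\Proj^1$ of degree $n\ge2$, one hopes to read it off from the fields of definition of the branch points.

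\begin{notation}
Let $Z=\sum_z(e_z-1)z$ be the ramification divisor of $\pi$ and $B=\pi_*Z$ the branch divisor, of degree $N=2g-2+2n$. Write
\[w_K(\pi)=\sum_b \ord_b(B)\cdot\bigl(v_K(\Delta_{K(b)/K})-[K(b):K]+f_{K(b)/K}\bigr),\]
where $b$ runs over closed points, $\Delta$ is the discriminant and $f$ is the residue degree. For a polynomial $h$, define $w_K(h)$ in the same way from its divisor of zeros.
\end{notation}

The equality $n_{C,\wild}=w_K(\pi)$ was proved for $n=2$ and $p$ odd by Dokchitser, Dokchitser, Maistret and Morgan \cite[Theorem 11.3]{DDMM}. Assuming $p>n$, Spencer extended it to simply branched covers and plane curves \cite[Theorems 1.1 and 1.4]{Sp1}, and later to all covers \cite[Corollary 1.3]{Sp2}. Obus, Srinivasan and Stewart proved it for cyclic covers with $p\nmid n$ \cite[Proposition 4.1]{OSS}. In each case the monodromy group has order prime to $p$. Beyond this, Kato and Saito \cite{KS2} express the change of the Swan conductor in a cover through a zero-cycle class on models. There is also the bound of Brumer and Kramer \cite{BK} on $n_{C,\wild}$, which has order $v_K(p)\,g\log_pg$ and takes no account of $\pi$.

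Here we compare the two sides for an arbitrary cover, with no hypothesis on $p$.

\begin{theorem}\label{thm:1}
Let $\pi:C\to\Proj^1$ be a cover of degree $n$ over a finite extension $K$ of $\QQ_p$. Then
\[\bigl|\,n_{C,\wild}-w_K(\pi)\,\bigr|\le 4\,\lfloor\log_pn\rfloor\cdot v_K(p)\cdot N.\]
\end{theorem}

The right-hand side vanishes for $p>n$, so this contains Spencer's formula. We deduce it from a more precise statement. Let $G\le S_n$ be the monodromy group of $\pi$ over the maximal unramified extension of $K$. Put $\gamma_2=4$, and $\gamma_p=p/(p-2)$ for odd $p$.

\begin{theorem}\label{thm:main}
Suppose that every orbit of a $p$-subgroup of $G$ has at most $p^m$ elements. Then, for every integer $j\ge0$,
\[-\Bigl(j+\frac{2mn}{p^{j+1}}\Bigr)N\ \le\ \frac{n_{C,\wild}-w_K(\pi)}{v_K(p)}\ \le\ \gamma_p\, m\,(2g-2+n).\]
\end{theorem}

Theorem \ref{thm:1} follows on taking $j=m=\lfloor\log_pn\rfloor$.

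\begin{remark}
Taking $j=m=0$ gives $n_{C,\wild}=w_K(\pi)$ whenever $p\nmid|G|$. This case can also be derived from the work of Vidal \cite{Vidal}; our main concern is $m\ge1$.
\end{remark}

For plane curves the result reads as follows.

\begin{corollary}\label{cor:plane}
Let $C$ have an affine equation $f(x,y)=0$ with $\deg_xf=n$, whose closure in $\Proj^1_x\times\mathbb{A}^1_y$ is smooth. For every $p$,
\[\bigl|\,n_{C,\wild}-w_K(\disc_xf)\,\bigr|\le4\,\lfloor\log_pn\rfloor\cdot v_K(p)\cdot(2g-2+2n).\]
\end{corollary}

Indeed, $\disc_xf$ then cuts out the branch divisor of $y$ away from the rational point $\infty$. Some condition at $x=\infty$ is needed even for $p>n$: the smooth affine curve $h(y)^2x^2=y$ is rational and has discriminant $4yh(y)^2$.

\begin{example}
Let $C/\QQ_2$ be the curve $x^2=y^{2^r}-2$, with $\pi=y$. Then $N=2^r$ and $w_{\QQ_2}(\pi)=r2^r$, so Theorem \ref{thm:main} gives
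\[(r-2)2^r\le n_{C,\wild}\le(r+4)2^r.\]
Thus the branch points give the correct asymptotic as the genus grows.
\end{example}

An error term of the size appearing in Theorem \ref{thm:1} is unavoidable, in both directions.

\begin{proposition}\label{prop:examples}
Fix $K$ and $m\ge1$.
\begin{enumerate}
\item There are covers of degree $p^m+1$, with $N$ arbitrarily large, for which
\[n_{C,\wild}-w_K(\pi)=-m\,v_K(p)N.\]
\item There is a sequence of covers of degree $p^m$, with $N\to\infty$, for which
\[n_{C,\wild}-w_K(\pi)\ge\Bigl(m+\frac1{p-1}-o(1)\Bigr)v_K(p)N.\]
\end{enumerate}
\end{proposition}

\begin{remark}
Consider all covers of degree less than $p^{m+1}$, with $m\ge1$, and measure errors in units of $v_K(p)N$. The supremum of $n_{C,\wild}-w_K(\pi)$ lies between $m+\frac1{p-1}$ and $\gamma_pm$. Taking $j=m+\lceil\log_pm\rceil$, we see that the supremum of $w_K(\pi)-n_{C,\wild}$ lies between $m$ and $m+\log_pm+3$. So our upper bound is asymptotically sharp as $p\to\infty$, and our lower bound as $m\to\infty$. We expect the constants of Proposition \ref{prop:examples} to be the exact ones, but we have not proved this.
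\end{remark}

The proofs use neither torsion points nor perturbation. They start from Kato and Saito's logarithmic form \cite{KS} of Bloch's conductor formula \cite{Bloch}, which expresses $n_{C,\wild}$ as an intersection number attached to the sheaf of logarithmic differentials. In \S\ref{sec:sheaves} we attach the same number to subsheaves, and show that it is monotone under a positivity hypothesis.

For the upper bound (\S\ref{sec:upper}), we multiply the differentials of $C$ by $p^m$ and then add those of $\Proj^1$, one blow-up at a time. For the lower bound (\S\ref{sec:lower}), we show that the zeros of any logarithmic form bound $n_{C,\wild}$ from below. We apply this to a form on $\Proj^1$ which has few poles and detects most of $w_K(\pi)$. The examples are constructed in \S\ref{sec:examples}.

\subsection*{Conventions}
Curves are smooth, projective and geometrically connected, and an affine equation stands for the corresponding curve. A \emph{model} is a regular, flat, projective model over $\OO_K$. A \emph{component} of a model is an irreducible component of its special fibre. A \emph{modification} is a composite of blow-ups of closed points. Line bundles are written additively in intersection products.

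\section{Notation}

\renewcommand{\arraystretch}{1.3}
\begin{longtable}{p{.22\textwidth} p{.72\textwidth}}
Notation & Terminology\\ \hline
$\varpi$, $k$, $e$ & Uniformiser and residue field of $K$; $e=v_K(p)$\\
$\OO_y$, $v_y$, $\varpi_y$ & Integers, normalised valuation and uniformiser of $K(y)$, for a closed point $y$\\
$\deg y$, $\bar y$ & The degree $[K(y):K]$; the closure of $y$ in a model\\
$w(y)$ & Wild conductor exponent of a point (\S\ref{sec:points})\\
$\mu_F$, $\nu_F$, $\kappa_F$ & Multiplicity, valence and $2g_F-2+\nu_F$ for a component $F$ (\S\ref{sec:pairs})\\
$\Omega_{\cC}(T)$, $\theta$ & Logarithmic differentials and their local relation (\S\ref{sec:log})\\
$\cE_{\cG}$, $R_{\cG}$, $c(\cG)$ & Invariants of a clean sheaf $\cG$ (\S\ref{sec:clean})
\end{longtable}

\section{Background}

\subsection{Wild conductor exponents of points}\label{sec:points}

The number $w_K(\pi)$ is the Swan conductor of a permutation representation. Hence $n_{C,\wild}$, $w_K(\pi)$ and $e$ are unchanged on passing to the completed maximal unramified extension of $K$. All three are multiplied by $d$ in a totally and tamely ramified extension of degree $d$. In both cases $G$ can only shrink. \emph{From now on $K$ is complete, with algebraically closed residue field $k$}, and we may replace it by a tame extension.

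For a closed point $y$ of a curve, let $\Omega_y$ be the module of logarithmic differentials of $\OO_y/\OO_K$. It is generated by $\dlog\varpi_y$ and has length
\[w(y)=v_K(\Delta_{K(y)/K})-\deg y+1.\]
We extend $w$ linearly to divisors, so that $w_K(\pi)=w(B)$. If $y$ lies above a point $a$ and $d=[K(y):K(a)]$, then transitivity of the different and the standard bounds for it \cite[Chapter III, \S\S4, 6]{Serre} give
\begin{equation}\label{eq:hensel}
0\le w(y)-d\,w(a)\le v_y(d).
\end{equation}

The hypothesis of Theorem \ref{thm:main} is used in the following form:
\begin{equation}\label{eq:orbit}
\text{if $d$ is the size of an orbit of a subgroup $H\le G$, then $v_p(d)\le m$.}
\end{equation}
This holds because the $p$-part of $d$ divides the size of each orbit of a Sylow $p$-subgroup of $H$ inside the given orbit.

\subsection{Pairs and tails}\label{sec:pairs}

We refer to \cite[Chapter 9]{Liu} for the theory of regular models. A \emph{pair} $(\cC,T)$ consists of a model $\cC$ of $C$ and a finite set $T$ of closed points of $C$, such that the \emph{boundary} $\cC_{k,\mathrm{red}}+\bar T$ has strict normal crossings. Any model and any $T$ give a pair after a modification.

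A component $F$ has a multiplicity $\mu_F$ and a genus $g_F$, and it meets the rest of the boundary in $\nu_F$ points. Put $\kappa_F=2g_F-2+\nu_F$. By adjunction, $\kappa_F$ is the degree on $F$ of
\[\omega^{\log}=\omega_{\cC/\OO_K}(\cC_{k,\mathrm{red}}+\bar T-\cC_k),\]
and therefore
\begin{equation}\label{eq:adj}
\sum_F\mu_F\kappa_F=2g-2+\deg T.
\end{equation}
To \emph{puncture} $F$ is to add to $T$ a point $y$ whose closure meets $F$ transversally at a general point. Such a point has degree $\mu_F$, and adding it raises $\kappa_F$ by one.

Suppose that $T\ne\emptyset$ and $2g-2+\deg T\ge0$. Then $\nu_F\ge1$ for all $F$. Call $F$ a \emph{leaf} if $\kappa_F=-1$ and \emph{principal} if $\kappa_F>0$. All other components are rational of valence $2$.

Starting from a leaf $F_0$, follow the chain $F_0,\dots,F_{r-1}$ through such components as far as possible. By \eqref{eq:adj}, it ends on a principal component $E=F_r$. We call $F_0,\dots,F_{r-1}$ a \emph{tail} at $E$. The boundary is connected and $T\neq\emptyset$, so at least one branch at $E$ is not a tail. Hence there are at most $\kappa_E+1$ tails at $E$. Let $t_E$ be the sum of the multiplicities of their leaves. The pair is \emph{minimal} if no tail contains a $(-1)$-curve.

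\begin{lemma}\label{lem:tails}
Suppose that $T\ne\emptyset$ and $2g-2+\deg T\ge0$.
\begin{enumerate}
\item A minimal pair $(\cC,T)$ exists. In a minimal pair, the multiplicities $\mu_{F_0},\dots,\mu_{F_r}$ along a tail are strictly increasing multiples of $\mu_{F_0}$. In particular, $t_E\le\mu_E\kappa_E$.
\item Over a suitable tame extension of $K$, there is a minimal pair in which $\mu_F$ is a power of $p$ whenever $\kappa_F\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Contracting a $(-1)$-curve in a tail gives another pair, so minimal pairs exist. In a minimal pair, the relation $F_i\cdot\cC_k=0$ reads $\mu_{F_{i+1}}=c_i\mu_{F_i}-\mu_{F_{i-1}}$, where $c_i\ge2$ and $\mu_{F_{-1}}=0$. This gives divisibility and monotonicity. Thus $\mu_{F_0}\le\mu_E/2$, and $t_E\le(\kappa_E+1)\mu_E/2\le\mu_E\kappa_E$.

(2) Take any pair. Choose $d$ prime to $p$ and divisible by the prime-to-$p$ part of every $\mu_F$, and normalise over $K(\varpi^{1/d})$. The components above $F$ have multiplicity $\mu_F/\gcd(\mu_F,d)$, a power of $p$. The only singularities are tame cyclic quotient singularities above the nodes of the special fibre, and they are resolved by chains of rational curves (see \cite{Halle}). This gives a pair with the required multiplicities.

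The property survives the contractions in (1). They change $\kappa_F$ only when $F$ meets a contracted leaf, and then $F$ has the same multiplicity as that leaf.
\end{proof}

\subsection{Logarithmic differentials}\label{sec:log}

Write $\Omega_\cC(T)$ for the sheaf of differentials of $\cC/\OO_K$ with logarithmic poles along the boundary, modulo $\dlog\varpi$. Put $\Omega_\cC=\Omega_\cC(\emptyset)$. We recall the local structure of these sheaves (cf.\ \cite[\S5.3]{KS}).

At a closed point, choose parameters $x_1,x_2$ which include equations for the branches of the boundary. The completed local ring is
\[\hat\OO=\OO_K[[x_1,x_2]]/(\varpi-Ux_1^{a_1}x_2^{a_2})\]
for some unit $U$. Put $\omega_i=\dlog x_i$ if $x_i=0$ is a branch of the boundary, and $\omega_i=dx_i$ otherwise. The completed stalk of $\Omega_\cC(T)$ is
\begin{equation}\label{eq:pres}
(\hat\OO\omega_1\oplus\hat\OO\omega_2)/\hat\OO\theta,\qquad\theta=\dlog(Ux_1^{a_1}x_2^{a_2}).
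\end{equation}
This presentation spreads out to an \'etale neighbourhood, and induces presentations of the same shape at nearby closed points. The vector $\theta$ has no zeros on the generic fibre. The ordinary differentials have generators $dx_1,dx_2$ and relation $\varpi\theta$, so $\det\Omega_\cC(T)=\omega^{\log}$.

Taking residues along a component $F$ gives an exact sequence
\begin{equation}\label{eq:res}
\Omega^1_F(\log)\to\Omega_\cC(T)|_F\to\OO_F/\mu_F\OO_F\to0,
\end{equation}
whose first term is a line bundle of degree $\kappa_F$.

A \emph{morphism of pairs} $\phi:(\cC',T')\to(\cC,T)$ is a dominant morphism of models, possibly of different curves, with $\phi^{-1}(T)\subseteq T'$.

\begin{lemma}\label{lem:funct}
For a morphism of pairs, the map $\phi^*\Omega_\cC(T)\to\Omega_{\cC'}(T')$ lifts locally to an injection of the free modules in \eqref{eq:pres}, which sends $\theta$ to $(1-\varpi h)\theta'$ for some $h$. In particular the map is injective, and it remains so on any modification of $\cC'$.

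Likewise, for $z\in C\setminus T$ the map $\Omega_\cC(T)\otimes\OO_z\to\Omega_z$ is injective on torsion. If $z$ lies above $a$, then $\Omega_a\otimes\OO_z\to\Omega_z$ is injective.
\end{lemma}

\begin{proof}
Lift $\phi$ to the power series rings, sending boundary coordinates to units times monomials in boundary coordinates. Write $\varpi-M$ and $\varpi-M'$ for the two equations. Then $M$ is sent to $WM'$, where $W$ is a unit with image $1$ in $\hat\OO'$. So $W=1+h(\varpi-M')$ for some $h$, and $\dlog W=-\varpi h\theta'$ over $\hat\OO'$. This gives the image of $\theta$. The map of free modules is injective because $\phi$ is generically \'etale.

The same computation applies to $\OO_z=\OO_K[[x]]/(\varpi-Ux^{\deg z})$, for which $\Omega_z=\OO_z\dlog x/\OO_z\theta_z$ with $\theta_z\ne0$. A torsion element of either source has the form $\alpha\theta$ with $\alpha\in K(z)$. Its image is a unit multiple of $\alpha\theta_z$, which vanishes only if $\alpha\in\OO_z$.
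\end{proof}

\begin{lemma}\label{lem:different}
Suppose that $\pi$ extends to a morphism of pairs $(\cC',T')\to(\cX,S)$, and let $F$ be a component of $\cC'$ which is not contracted. Then $p^m$ kills $\Omega_{\cC'}(T')/\pi^*\Omega_\cX(S)$ at the generic point of $F$.
\end{lemma}

\begin{proof}
Work at a general point of $F$, and let $\tau'$ and $\tau$ be equations of $F$ and $\pi(F)$. By Lemma \ref{lem:funct}, the quotient is presented by the $2\times2$ Jacobian matrix $J$ in the logarithmic bases.

The ordinary Jacobian has determinant $(\tau/\tau')\det J$. Since $\pi$ is a flat, quasi-finite local complete intersection here, this determinant generates the different \cite[Tag 0BWG]{Stacks}. Let $d$ be the degree of the extension of complete discrete valuation rings defined by $F\to\pi(F)$. The trace of $1/(d\tau)$ is not integral, so the different has valuation at most $v_F(d\tau)-1$. Hence $v_F(\det J)\le v_F(d)$.

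Finally, $d$ is the size of an orbit of a decomposition group, so \eqref{eq:orbit} applies.
\end{proof}

\section{Subsheaves of differentials}\label{sec:sheaves}

In this section we attach an intersection number to subsheaves of $\Omega_\cC(T)$. We first evaluate it on $\Omega_\cC(T)$ itself, and then study how it changes under inclusions.

\subsection{Clean sheaves}\label{sec:clean}

Let $\rho:\cY\to\cC$ be a modification and $\cG\subseteq\rho^*\Omega_\cC(T)$ a coherent subsheaf which is not torsion. On passing to a further modification, we replace $\cG$ by the image of its pull-back. The completed stalk of $\cG$ at a closed point is $\tilde\cG/\hat\OO\theta$ for some $\tilde\cG\subseteq\hat\OO^2$.

\begin{definition}
The sheaf $\cG$ is \emph{clean} if, at every closed point, $\tilde\cG$ is free and $\theta=r\theta_0$, where $r\in\hat\OO$ and $\theta_0$ is part of a basis of $\tilde\cG$.
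\end{definition}

Any finite collection of subsheaves becomes clean on some modification, and stays clean on further ones. To see this, first make the zeroth Fitting ideal of $\rho^*\Omega_\cC(T)/\cG$ invertible. Then $\tilde\cG$ is free, by Cramer's rule. Next make the first Fitting ideal of $\cG$ invertible; it is generated by the coordinates of $\theta$ in $\tilde\cG$.

A clean sheaf is locally isomorphic to $\OO/r\oplus\OO$. So $\cE_\cG=\cG/\cG_{\mathrm{tors}}$ is a line bundle, and $\cG_{\mathrm{tors}}$ is a line bundle on the effective vertical divisor $R_\cG=\{r=0\}$. Define
\[c(\cG)=\cE_\cG\cdot R_\cG.\]
The formation of $\cE_\cG$ and $R_\cG$ commutes with dominant pull-back, so $c(\cG)$ does not depend on the modification. We have $\det\cG=\cE_\cG+R_\cG$. An inclusion $\cG\subseteq\cG'$ gives $\cE_\cG\subseteq\cE_{\cG'}$ and $R_\cG\le R_{\cG'}$.

By Lemma \ref{lem:funct}, the local isomorphisms $\OO(R_\cG)|_{R_\cG}\to\cG_{\mathrm{tors}}$ given by $1/r\mapsto\theta_0$ are independent of the presentation modulo $\varpi$. They therefore glue along each component $F$ of $R_\cG$, and we get an exact sequence of vector bundles
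\begin{equation}\label{eq:ext}
0\to\OO(R_\cG)|_F\to\cG|_F\to\cE_\cG|_F\to0.
\end{equation}

\begin{lemma}\label{lem:deep}
Blow up the points where $\bar T$ meets the special fibre sufficiently many times. This does not change $c(\Omega_\cC(T))$. Afterwards, near $\bar T$, both $\Omega_\cC$ and $\Omega_\cC(T)$ are clean with the same divisor $R$. Their torsion-free quotients differ by $\OO(\bar T)$, and $R\cdot\bar y=w(y)$ for $y\in T$.
\end{lemma}

\begin{proof}
These points are nodes of the boundary, so the new $\Omega_\cC(T)$ is the pull-back of the old one. Let $\tau=0$ and $u=0$ be the vertical branch and $\bar y$. Write $\theta=\alpha\dlog\tau+\beta\,du$. Restriction to $\bar y$ shows that $v_y(\alpha)=w(y)$. After $h$ blow-ups we have $u=\tau^hu'$ and
\[\theta=(\alpha+h\beta u)\dlog\tau+\tau^h\beta\,du'.\]
For $h>w(y)$, the first coefficient is $\tau^{w(y)}$ times a unit and divides the second. So $r=\tau^{w(y)}$ for both sheaves, and their torsion-free quotients are generated by $du'$ and $\dlog u'$.
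\end{proof}

The case $T=\emptyset$ of the next statement is due to Kato and Saito.

\begin{proposition}\label{prop:KS}
For every pair, $c(\Omega_\cC(T))=n_{C,\wild}+w(T)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:deep} we may take $T=\emptyset$. The logarithmic conductor formula \cite[Theorem 6.2.5]{KS} states that $n_{C,\wild}$ is the degree of the second Chern class of $\Omega_\cC$, localised on the special fibre. As in \cite[\S5.3]{KS}, we compute this degree on a modification where $\Omega_\cC$ is clean, with invariants $\cE$ and $R$ and torsion subsheaf $\mathcal T$. By the Whitney formula it equals $\cE\cdot R+(R^2-\deg_R\mathcal T)$. The bracket vanishes by \eqref{eq:ext}.
\end{proof}

\subsection{Nef sheaves}

Call a coherent sheaf on a curve over $k$ \emph{nef} if all its locally free quotients have non-negative degree. Quotients and extensions of nef sheaves are nef, and so are globally generated sheaves. We say that $\cG$ is \emph{nef on} a component $F$ if $\cG|_F$ is nef. A sum of subsheaves which are nef on $F$ is nef on $F$.

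If $\cG$ is clean and nef on $F$, then
\begin{equation}\label{eq:nef}
\cE_\cG\cdot F\ge0\qquad\text{and}\qquad\det\cG\cdot F\ge0.
\end{equation}
The second inequality follows from \eqref{eq:ext} when $F$ is a component of $R_\cG$. Otherwise $R_\cG\cdot F\ge0$, and it follows from the first.

\begin{lemma}\label{lem:mono}
Let $\cG\subseteq\cG'$ be clean sheaves which agree on the generic fibre. Suppose that $\cG'/\cG$ is locally generated by one element, and that $\cG$ is nef on every component in the support of $\cG'/\cG$. Then $c(\cG)\le c(\cG')$.
\end{lemma}

\begin{proof}
Write $\cE_{\cG'}=\cE_\cG+D_1$ and $R_{\cG'}=R_\cG+D_2$. The divisors $D_1,D_2$ are effective and lie in the support of $\cG'/\cG$. We have
\[c(\cG')-c(\cG)=\cE_\cG\cdot D_2+D_1\cdot R_{\cG'}.\]
The first term is non-negative by \eqref{eq:nef}. It remains to show that $F\cdot R_{\cG'}\ge0$ for each component $F$ of $D_1$.

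This is clear unless $F$ is a component of $R_{\cG'}$. In that case $\cG'|_F$ has rank two, so the hypothesis on $\cG'/\cG$ shows that $\cG|_F\to\cG'|_F$ is non-zero. Its composite with the projection to $\cE_{\cG'}|_F$ is zero, because $F\le D_1$. By \eqref{eq:ext}, some quotient line bundle of $\cG|_F$ therefore embeds in $\OO(R_{\cG'})|_F$. Hence the latter has non-negative degree.
\end{proof}

\section{Punctures and the upper bound}\label{sec:upper}

We first bound the error in terms of a pair without leaves, and then count the punctures needed to obtain one.

\subsection{Pairs without leaves}

\begin{proposition}\label{prop:upper}
Let $(\cC,T)$ be a pair with $\kappa_F\ge0$ for every component $F$. Then
\[n_{C,\wild}-w(B)\le me\,(2g-2+\deg T).\]
\end{proposition}

\begin{proof}
Let $S$ be the union of the branch locus and $\pi(T)$. Choose blow-ups of closed points
\[\cX=\cX_l\to\dots\to\cX_1\to\cX_0=\Proj^1_{\OO_K}\]
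such that $(\cX,S)$ is a pair satisfying the conclusion of Lemma \ref{lem:deep}. Let $\cX'\to\cX$ be a modification away from $\bar S$ on which $\Omega_\cX$ is clean, with invariants $\cE_\cX$ and $R_\cX$. Choose a pair $(\cC',\pi^{-1}S)$ which dominates both $\cC$ and $\cX'$.

We work with subsheaves of the pull-back of $\Omega_{\cC'}(\pi^{-1}S)$ to a modification $\cY$ of $\cC'$, taken so that all the subsheaves below are clean. Let $\Omega$, $\Lambda_i$ and $\Lambda$ be the pull-backs of $\Omega_\cC(T)$, $\Omega_{\cX_i}$ and $\Omega_\cX(S)$. They are subsheaves by Lemma \ref{lem:funct}, and $\Lambda_0\subseteq\dots\subseteq\Lambda_l\subseteq\Lambda$. Put
\[\cG=p^m\Omega,\qquad\cG_i=\cG+\Lambda_i,\qquad\cH=\cG+\Lambda.\]
The sheaf $\Omega$ is nef on the components coming from $\cC$, by \eqref{eq:res}, and it is globally generated on all other components. So $\Omega$ and its quotient $\cG$ are nef on every component.

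\medskip\noindent\emph{Step 1: $c(\Omega)-c(\cG)\le me(2g-2+\deg T)$.}
We have $\cE_\cG\cong\cE_\Omega$ and $0\le R_\Omega-R_\cG\le me\,\cY_k$. By \eqref{eq:nef},
\[c(\Omega)-c(\cG)=\cE_\Omega\cdot(R_\Omega-R_\cG)\le me\,(\cE_\Omega\cdot\cY_k)=me\,(2g-2+\deg T).\]

\medskip\noindent\emph{Step 2: $c(\cG)\le c(\cG_0)\le\dots\le c(\cG_l)$.}
All of these sheaves restrict to $\Omega^1_C(T)$ on the generic fibre. Since $\Lambda_0$ is invertible, Lemma \ref{lem:mono} gives $c(\cG)\le c(\cG_0)$.

Let $P$ be the centre of $\cX_{i+1}\to\cX_i$, and $\tau$ an equation of a component through $P$. Then $\dlog\tau$ has residue $1$ along the exceptional curve. It is therefore part of a basis of the free module in \eqref{eq:pres} at each point of that curve. So $\Lambda_{i+1}/\Lambda_i$ is locally generated by one element and is supported above $P$. The same holds for its quotient $\cG_{i+1}/\cG_i$.

On a component above $P$, the sheaf $\Lambda_i$ is globally generated, so $\cG_i$ is nef. Lemma \ref{lem:mono} now gives $c(\cG_i)\le c(\cG_{i+1})$.

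\medskip\noindent\emph{Step 3: $\cE_\cH=\cE_\Lambda$ and $R_\cH=R_\Lambda$.}
The sheaves $\Lambda\subseteq\cH$ agree on the generic fibre, since $S$ contains the branch locus. By Lemma \ref{lem:different}, they also agree at the generic point of each component not contracted in $\cX$. So $\cE_\cH=\cE_\Lambda+D_1$ and $R_\cH=R_\Lambda+D_2$, with $D_1,D_2$ effective and supported on contracted components. Put $D=D_1+D_2$.

On a contracted component $F$, the sheaf $\Lambda$ is globally generated, so $\cH$ is nef. Also $\det\Lambda\cdot F=0$, as $\det\Lambda$ is pulled back from $\cX$. Thus $D\cdot F=\det\cH\cdot F\ge0$, and so $D^2\ge0$. The intersection form is negative definite on any proper subset of the components, so $D=0$.

\medskip\noindent\emph{Step 4: $c(\cG_l)=w(B)+w(\pi_*T)$.}
Write $\pi$ also for the map $\cY\to\cX'$. We have $\Lambda_l\subseteq\cG_l\subseteq\cH$. By Step 3 and Lemma \ref{lem:deep},
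\[R_{\cG_l}=\pi^*R_\cX,\qquad\cE_{\cG_l}=\pi^*\cE_\cX+H,\qquad0\le H\le\pi^*\bar S.\]
On the generic fibre $H$ is $Z+T$, and its vertical components are contracted by $\pi$. The projection formula gives
\[c(\cG_l)=n\,(\cE_\cX\cdot R_\cX)+\bar{(B+\pi_*T)}\cdot R_\cX.\]
The first term is zero, by Proposition \ref{prop:KS} for $\Proj^1$. The second is $w(B)+w(\pi_*T)$, by Lemma \ref{lem:deep}.

\medskip
Combining Steps 1, 2 and 4 with Proposition \ref{prop:KS}, we get
\[n_{C,\wild}+w(T)\le w(B)+w(\pi_*T)+me\,(2g-2+\deg T).\]
Finally, $w(\pi_*T)\le w(T)$ by \eqref{eq:hensel}.
\end{proof}

\subsection{Counting leaves}

\begin{lemma}\label{lem:count}
Let $T_0$ be a non-empty finite set of closed points with $2g-2+\deg T_0>0$. Over a tame extension of $K$, there is a pair $(\cC,T)$ with all $\kappa_F\ge0$ and
\[2g-2+\deg T\le\gamma_p\,(2g-2+\deg T_0).\]
\end{lemma}

\begin{proof}
Take a minimal pair $(\cC,T_0)$ as in Lemma \ref{lem:tails}(2), and obtain $T$ by puncturing each leaf once. Put $\chi=2g-2+\deg T$ and $\chi_0=2g-2+\deg T_0$. By \eqref{eq:adj},
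\[\chi=\sum_E\mu_E\kappa_E,\qquad\chi_0=\sum_E(\mu_E\kappa_E-t_E),\]
where $E$ runs over the principal components of $(\cC,T_0)$. Each leaf of a tail at $E$ has multiplicity at most $\mu_E/p$. Hence
\[t_E\le(\kappa_E+1)\mu_E/p\le2\mu_E\kappa_E/p,\]
and $\chi_0\ge(1-2/p)\chi$. This settles the case of odd $p$.

Let $p=2$. Call $E$ a \emph{fork} if $\kappa_E=1$ and $t_E=\mu_E$, so that forks contribute nothing to $\chi_0$. A fork has valence $3$ and two tails, each consisting of a single leaf of multiplicity $\mu_E/2$. Follow its third branch through components with $\kappa=0$. This chain cannot end on $\bar T_0$, since $\chi_0>0$. It cannot end on a leaf or a fork, since $T_0\ne\emptyset$. So it ends on a principal component $E'$ which is not a fork, and we say that $E$ is attached to $E'$. The relations $F\cdot\cC_k=0$, at $E$ and then along the chain, show that $\mu_E$ divides $\mu_{E'}$.

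Now let $E$ be principal and not a fork, with $a$ forks attached and $b$ tails. Some branch at $E$ leads to $\bar T_0$, so $a+b\le\kappa_E+1$. Together with its forks, $E$ contributes at most $\mu_E(\kappa_E+a)$ to $\chi$, and exactly $\mu_E\kappa_E-t_E$ to $\chi_0$. To prove $\chi\le4\chi_0$ it therefore suffices to show that
\[a+4t_E/\mu_E\le3\kappa_E.\]
The left-hand side is at most $a+2b\le2\kappa_E+2-a$. This is enough unless $a=0$ and $\kappa_E=1$. In that case $t_E\le(\frac12+\frac14)\mu_E$, because $E$ is not a fork and the multiplicities involved are powers of $2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
If $g=0$, then $n_{C,\wild}=0$ and there is nothing to prove. Otherwise, let $T_0$ be the fibre of $\pi$ above a rational point outside the branch locus, so that $\deg T_0=n$. Apply Lemma \ref{lem:count} and then Proposition \ref{prop:upper}.
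\end{proof}

\section{Logarithmic forms and the lower bound}\label{sec:lower}

\subsection{Zeros of logarithmic forms}

\begin{definition}
Let $T$ be a non-empty finite set of closed points of $C$. A \emph{logarithmic form with poles $T$} is a formal sum
\[\eta=\sum_ic_i\dlog f_i,\qquad c_i\in\OO_K,\quad f_i\in\OO(C\setminus T)^\times,\]
with non-zero residue at each point of $T$.

It defines a section of $\Omega_\cC(T)$ for every pair $(\cC,T)$, and an element $\eta(z)\in\Omega_z$ for every $z\notin T$. Let $\lambda_\eta(z)$ be the length of $\OO_z\eta(z)$, and extend $\lambda_\eta$ linearly to divisors. Put $\lambda(\eta)=\lambda_\eta(Z_\eta)$, where $Z_\eta$ is the divisor of zeros of $\eta$ on $C\setminus T$.
\end{definition}

Fix a pair $(\cC,T)$. Pass to a modification $\rho:\cY\to\cC$ on which $\Omega=\rho^*\Omega_\cC(T)$ is clean, with invariants $\cE$ and $R$, and on which the first Fitting ideal of $\Omega/\OO\eta$ defines a divisor $V$. The image of $\eta$ in $\cE$ has divisor $\bar Z_\eta+\Phi$, with $\Phi$ vertical.

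Locally, complete $\theta_0$ to a basis $\theta_0,\theta_1$, and lift $\eta$ to $\alpha\theta_0+\beta\theta_1$. Then $V$ is defined by the ideal $(r,\alpha,\beta)$, and $\bar Z_\eta+\Phi$ is defined by $\beta$. So $0\le V\le R$ and $V\le\Phi$.

At a zero $z$ of $\eta$ we have $\beta(z)=0$. By Lemma \ref{lem:funct},
\[\lambda_\eta(z)=v_z(r)-\min\{v_z(r),v_z(\alpha)\}=(R-V)\cdot\bar z.\]
Hence $\lambda(\eta)=(\cE-\Phi)\cdot(R-V)$. Using $\cE+R=\rho^*\omega^{\log}$ and Proposition \ref{prop:KS}, we obtain
\begin{equation}\label{eq:identity}
n_{C,\wild}+w(T)-\lambda(\eta)=(\rho^*\omega^{\log}-V)\cdot V+(\Phi-V)\cdot(R-V).
\end{equation}

\begin{proposition}\label{prop:zeros}
Every logarithmic form $\eta$ with poles $T$ satisfies
\[\lambda(\eta)\le n_{C,\wild}+w(T).\]
\end{proposition}

\begin{proof}
We have $2g-2+\deg T=\deg Z_\eta\ge0$, so we may take $(\cC,T)$ minimal. We show that both terms on the right of \eqref{eq:identity} are non-negative.

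For the second term, it suffices to show that $(R-V)\cdot F\ge0$ when $F$ is a component of both $\Phi-V$ and $R-V$. The form $\eta$ is a section of the clean subsheaf $\OO(-V)\Omega$, whose invariants are $\cE-V$ and $R-V$. By the definition of $V$, the restriction of this section to $F$ is non-zero. It maps to zero in $(\cE-V)|_F$, because $F\le\Phi-V$. By \eqref{eq:ext} it is a non-zero section of $\OO(R-V)|_F$, as required.

For the first term, write $V=\rho^*V_1+V_2$, where $V_1=\rho_*V=\sum_Fa_FF$ and $V_2$ is exceptional. Since $V_2^2\le0$, the first term is at least $(\omega^{\log}-V_1)\cdot V_1$. Put $x_F=a_F/\mu_F\ge0$. Then
\[(\omega^{\log}-V_1)\cdot V_1=\sum_F\mu_F\kappa_Fx_F+\sum_{F\cap F'}\mu_F\mu_{F'}(x_F-x_{F'})^2,\]
where the last sum runs over the nodes of the special fibre.

Consider a tail at $E$ with leaf $F_0$. At each of its nodes, including the one on $E$, the integer
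\[\mu_F\mu_{F'}(x_F-x_{F'})=\mu_{F'}a_F-\mu_Fa_{F'}\]
is divisible by $\mu_{F_0}$. So this node contributes at least $\mu_{F_0}|x_F-x_{F'}|$. The nodes of the tail together contribute at least $\mu_{F_0}(x_{F_0}-x_E)$, while the leaf contributes $-\mu_{F_0}x_{F_0}$ to the first sum. Therefore
\[(\omega^{\log}-V_1)\cdot V_1\ge\sum_{E\text{ principal}}x_E(\mu_E\kappa_E-t_E),\]
which is non-negative by Lemma \ref{lem:tails}(1).
\end{proof}

\subsection{A form with few poles}

We now construct a form on $\Proj^1$ by resolving the branch divisor only partially.

\begin{lemma}\label{lem:form}
Let $j\ge0$, and suppose that some branch point has degree at least $p^{j+1}$. There is a logarithmic form $\eta$ on $\Proj^1$, with poles $S$ disjoint from $B$, such that
\[\deg S\le\frac{2N}{p^{j+1}},\qquad\lambda(\eta)=w(S),\qquad\lambda_\eta(B)\ge w(B)-jeN.\]
\end{lemma}

\begin{proof}
\emph{Step 1: the poles.}
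For each branch point $b$, start from $\Proj^1_{\OO_K}$ and repeatedly blow up the point where $\bar b$ meets the special fibre. Stop as soon as this point lies on a single component $F$ and $\mu_F>(\deg b)/p^{j+1}$. The process stops, since eventually $\bar b$ would be transversal to a component of multiplicity $\deg b$. Let $\cX$ be the model obtained by making all of these blow-ups, for all $b$.

Puncture each component $F$ of $\cX$ exactly $\max\{2-\nu_F,0\}$ times, away from $B$. This gives a pair $(\cX,S)$ in which every component has valence at least $2$.

To bound $\deg S$, we follow the quantity $t=\sum_F\mu_F\max\{2-\nu_F,0\}$ through the blow-ups. Initially $t=2$. Blowing up a node does not change $t$. Blowing up a \emph{free} point, meaning one that lies on a single component $F$, creates a component of multiplicity $\mu_F$ and valence $1$. It raises $t$ by $\mu_F$ if $\nu_F\ge2$, and leaves $t$ unchanged otherwise.

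Treat the branch points one at a time, omitting blow-ups that have already been made. In a run of consecutive free points for $b$, only the first blow-up that we make can raise $t$. The multiplicity is constant along a run, at least doubles from one run to the next, and is at most $(\deg b)/p^{j+1}$. So each $b$ which needs any blow-up raises $t$ by at most $2(\deg b)/p^{j+1}-1$. There is at least one such $b$. Moreover, the very first blow-up does not raise $t$, although we have allowed $1$ for it. Hence $\deg S\le2N/p^{j+1}$.

\medskip\noindent\emph{Step 2: the sections $\dlog f$, with $f\in\OO(\Proj^1\setminus S)^\times$, generate $\Omega_\cX(S)$.}
The boundary is a tree. A divisor on $\cX$ is principal if it has degree zero on every component, because $\cX$ is a modification of $\Proj^1_{\OO_K}$.

Prescribe integer coefficients on two adjacent branches of the boundary. We can extend them outwards to a principal divisor supported on the boundary. Indeed, each component $F$ that we reach has a further neighbour, whose coefficient we choose to make the degree on $F$ zero. So there are units with arbitrary orders along the two branches. This proves the claim at the nodes of the boundary, and it gives a unit of order $1$ along any given component $F$.

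We can also start with coefficient $0$ on $F$, with $1$ and $-1$ on two of its neighbours, and with $0$ on the others. This gives a unit restricting to a coordinate on $F$. These two units give generators at the remaining points of $F$.

\medskip\noindent\emph{Step 3: the form.}
Choose finitely many generators $\dlog f_i$ as in Step 2, and fix a modification on which $\Omega_\cX(S)$ is clean. Let $\eta=\sum c_i\dlog f_i$, where the reductions of the $c_i$ in $k$ are general. Then:
\begin{enumerate}
\item[(a)] the residues of $\eta$ at $S$ are non-zero;
\item[(b)] the image of $\eta$ in $\cE$ vanishes along no component, so $\Phi=0$;
\item[(c)] $\eta$ is non-zero in every two-dimensional fibre of $\Omega_\cX(S)$, so $V=0$;
\item[(d)] for each branch point $b$, the element $\eta(b)$ generates the image of $\Omega_\cX(S)\otimes\OO_b$ in $\Omega_b$.
\end{enumerate}
For (c), note that such fibres occur on a set of dimension at most one, and that vanishing in each of them imposes two linear conditions. By (b), (c) and \eqref{eq:identity}, we have $\lambda(\eta)=w(S)$.

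Fix a branch point $b$, and let $\tau$ be an equation of the component $F$ at the point where its sequence of blow-ups stopped. Then $s=v_b(\tau)=(\deg b)/\mu_F$ is less than $p^{j+1}$. Write $\tau(b)=\sum_ia_i\varpi_b^i$, where $s\le i<s+\deg b$, the $a_i$ lie in $\OO_K$, and $a_s$ is a unit. Then
\[\dlog\tau(b)=\tau(b)^{-1}\Bigl(\sum_iia_i\varpi_b^i\Bigr)\dlog\varpi_b.\]
The non-zero terms of this sum have distinct valuations modulo $\deg b$. So the coefficient of $\dlog\varpi_b$ has valuation at most $v_b(s)\le je\deg b$. The element $\dlog\tau(b)$ lies in the image described in (d). Hence $\lambda_\eta(b)\ge w(b)-je\deg b$, and we sum over $B$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
If every branch point has degree less than $p^{j+1}$, then $w(B)\le jeN$ by \eqref{eq:hensel}, and we are done. Otherwise, take $\eta$ and $S$ as in Lemma \ref{lem:form}.

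The logarithmic form $\pi^*\eta$ has poles $T=\pi^{-1}S$ and divisor of zeros $\pi^*Z_\eta+Z$. By Lemma \ref{lem:funct}, $\lambda_{\pi^*\eta}(z)=\lambda_\eta(\pi_*z)$ for every $z\notin T$. Thus
\[\lambda(\pi^*\eta)=n\lambda(\eta)+\lambda_\eta(B)\ge n\,w(S)+w(B)-jeN.\]
Since $\pi$ is \'etale above $S$, the degrees $[K(y):K(\pi y)]$ for $y\in T$ are sizes of orbits of subgroups of $G$. So \eqref{eq:hensel} and \eqref{eq:orbit} give $w(T)\le n\,w(S)+men\deg S$. By Proposition \ref{prop:zeros},
\[n_{C,\wild}\ge\lambda(\pi^*\eta)-w(T)\ge w(B)-jeN-men\cdot\frac{2N}{p^{j+1}}.\qedhere\]
\end{proof}

\section{Examples and Proposition \ref{prop:examples}}\label{sec:examples}

Put $q=p^m$. We take $\varpi$ in the original $p$-adic field, so that the curves below are defined over that field. In both cases $\pi$ is the function $y$.

\begin{proof}[Proof of Proposition \ref{prop:examples}(1)]
Let $d$ be a multiple of $q+1$ which is prime to $p$, and consider
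\[C:\ x^{q+1}-\varpi x=y^d-1.\]
The reduction $x^{q+1}=y^d-1$ is smooth. It is also smooth at infinity, in the coordinates $x/y^{d/(q+1)}$ and $1/y$. So $C$ has good reduction and $n_{C,\wild}=0$.

The cover is unramified at infinity. Its ramification points are simple, and are given by
\[(q+1)x^q=\varpi,\qquad y^d=1-\frac{q}{q+1}\varpi x.\]
At such a point $x\in K(y)$, and $y\in K(x)$ by Hensel's lemma. So $B$ consists of $d$ closed points of degree $q$. Each of their fields is generated by a $q$-th root of a uniformiser, and so has $w=qme$. Hence $N=dq$ and $w(B)=meN$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}(2)]
Put $r=q/p$. For $d$ prime to $p$, consider
\[C:\ x^q=\varpi\,y\,(y^d-1)^r.\]
Let $T$ be the preimage of $0$, $\infty$ and the $d$-th roots of unity. These points of $\Proj^1$ are rational and include all the branch points, so $w(B)=0$.

Above a $d$-th root of unity $\zeta$ there is a single closed point, with ramification index $p$ and field $K((\varpi\zeta)^{1/r})$. Therefore, as $d\to\infty$,
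\[N=d(q-r)+O(1),\qquad w(T)=dr(m-1)e+O(1).\]

The logarithmic form $\eta=\dlog x$ has poles $T$. Its zeros are the $dq$ geometric points with $(1+dr)y^d=1$. At such a point $z$, the extension $K(y)/K$ is tame, and
\[v_K(x^q)=1+r\,v_K(r)-\frac{(1+dr)\,v_K(1+dr)}{d}.\]
This number is a $p$-adic unit, because $p$ divides $a\,v_K(a)$ for every positive integer $a$. It follows that $K(z)$ is generated over $K(y)$ by a $q$-th root of a uniformiser, and that $v_z(x)$ is prime to $p$. So $\eta(z)$ generates $\Omega_z$, which has length $me\deg z$.

Thus $\lambda(\eta)=dqme$, and Proposition \ref{prop:zeros} gives
\[\frac{n_{C,\wild}}{eN}\ge\frac{qm-r(m-1)}{q-r}-o(1)=m+\frac1{p-1}-o(1).\qedhere\]
\end{proof}

\end{document}
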